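\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,booktabs,array}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}

\title{Quantum Query Complexity of Graph Collision\\ on Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In the graph collision problem, a graph on $n$ vertices is known, a set of
  marked vertices is accessed by queries, and the task is to decide whether
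  two marked vertices are adjacent. The best known quantum lower bound has been
  the $\Omega(\sqrt n)$ inherited from unstructured search. We prove that
  $\Omega(\sqrt{n\log n})$ queries are necessary. Graph collision, which is
  the evaluation of a monotone $2$-DNF formula, is therefore asymptotically
  harder than search.

  The bound holds for almost every graph of edge density $n^{-\gamma}$, for
  each fixed $0<\gamma<1/2$, even if the marked set spans at most one edge.
  On these graphs it matches the algorithm of Gavinsky and Ito, so their
  complexity is $\Theta(\sqrt{n\log n})$. The proof hides a signed difference
  of inputs behind two random masks, one spread over the whole graph and one
  confined to a neighborhood.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Quantum query complexity measures how often an algorithm must access its
input to compute a function of it. Here the input is a subset $X$ of an
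$n$-element set $V$, and a query tests whether an element belongs to $X$.
Queries can be made in superposition, and all other operations are free.
We write $Q(f)$ for the least number of queries that suffices to compute
$f$ with probability at least $2/3$ on every input.

Fix a graph $H$ on $V$, known to the algorithm, and call the vertices of $X$
\emph{marked}. The \emph{graph collision} function is
\[
  \GC_H(X)=\bigvee_{ab\in E(H)}\bigl(a\in X\ \wedge\ b\in X\bigr).
\]
Its negative inputs are the independent sets of $H$. Magniez, Santha, and
Szegedy~\cite{MSS} introduced the problem as a step in triangle finding, and
it has also been used for Boolean matrix multiplication~\cite{JKM}.

When $H$ is a star, the problem is unstructured search, which costs
$\Theta(\sqrt n)$ queries. It has been open since~\cite{MSS} whether any graph
is asymptotically harder than a star. We show that random graphs are, and we
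determine their complexity up to a constant factor for a range of densities.

\subsection{Previous results}

The algorithm of~\cite{MSS}, a quantum walk, uses $O(n^{2/3})$ queries on
every graph. Later algorithms exploit parameters of $H$.
Belovs~\cite{Bel12} obtains $O(\sqrt n\,\alpha^{1/6})$ for independence number
$\alpha$. Jeffery, Kothari, and Magniez~\cite{JKM} obtain
$\widetilde O(\sqrt n+\sqrt m)$ for bipartite graphs with $m$ missing edges.
Ambainis et al.~\cite{ABIOS} give further parameterized bounds, including one
in terms of treewidth.

The closest work to ours is by Gavinsky and Ito~\cite{GI}. Their algorithm
makes $O(\sqrt n+\sqrt{\alpha^*(H)})$ queries, where $\alpha^*(H)$ is the
largest degree sum of an independent set. This gives $O(\sqrt{n\log n})$ on
random graphs, a factor $\sqrt{\log n}$ above the search bound.

To our knowledge, no lower bound beyond the $\Omega(\sqrt n)$ for
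search~\cite{BBBV} was known for any family of graphs; see the discussions
in~\cite{GI,BI}. One obstacle is that a positive input has a certificate of
size two. For this reason the adversary method with nonnegative
weights~\cite{Amb02} cannot exceed $O(\sqrt n)$~\cite{SS,Zhang}.
Negative weights~\cite{HLS} remove that barrier. Belovs and
\v Spalek~\cite{BS} and Belovs and Rosmanis~\cite{BR} use them for problems
with small certificates over large alphabets. Their hard inputs hide a
certificate among uniformly random symbols, which is not available when a
certificate consists of two ones.

There has been recent progress on Boolean problems in which the graph itself
is queried. Gilani and Zhou~\cite{GZ} prove superlinear bounds for detecting
certain fixed subgraphs. Cornelissen, Gilani, and Zhou~\cite{CGZ} prove
$\Omega(n^{13/12})$ for triangles, using a framework of Belovs~\cite{Bel26}.
The known reduction between the two problems, due to Balodis and
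Iraids~\cite{BI}, carries lower bounds from graph collision to triangle
finding. It gives nothing in the direction needed here.

Table~\ref{tab:prior} collects these comparisons.

\begin{table}[ht]
  \centering\small
  \begin{tabular}{@{}>{\raggedright\arraybackslash}p{.33\linewidth}
      >{\raggedright\arraybackslash}p{.27\linewidth}
      >{\raggedright\arraybackslash}p{.31\linewidth}@{}}
    \toprule
    Work & Setting & Bound\\
    \midrule
    Bennett et al.~\cite{BBBV} & Graph collision, a star & $\Omega(\sqrt n)$\\
    Magniez--Santha--Szegedy~\cite{MSS} & Graph collision, any graph & $O(n^{2/3})$\\
    Belovs~\cite{Bel12} & Independence number $\alpha$ & $O(\sqrt n\,\alpha^{1/6})$\\
    Gavinsky--Ito~\cite{GI} & Random graphs & $O(\sqrt{n\log n})$\\
    Cornelissen--Gilani--Zhou~\cite{CGZ} & Triangles in a queried graph & $\Omega(n^{13/12})$\\
    \bottomrule
  \end{tabular}
  \caption{Earlier quantum query bounds related to graph collision.}
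  \label{tab:prior}
\end{table}

\subsection{Our results}

Let $G(n,p)$ be the random graph in which each edge is present independently
with probability $p$. The graph is drawn first. The algorithm may depend on it
and must handle every marked set. ``With high probability'' refers to the
choice of graph as $n\to\infty$.

\begin{theorem}[Lower bound]\label{thm:lower}
  Fix $0<\gamma<1/2$, and let $n^{-\gamma}\le p\le1/2$. With high probability,
  $H\sim G(n,p)$ satisfies
  \[
    Q(\GC_H)=\Omega\bigl(\sqrt{n\log(1/p)}\bigr),
  \]
  with a constant depending only on $\gamma$. This remains true under the
  promise that the marked set has $O(p^{-1}\log(1/p))$ vertices and spans at
  most one edge.
\end{theorem}

The matching upper bound is not new. Section~\ref{sec:upper} includes a short
proof for completeness.

\begin{theorem}[Upper bound; Gavinsky--Ito~\cite{GI}]\label{thm:upper}
  For $p$ in the same range, $H\sim G(n,p)$ satisfies
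  $Q(\GC_H)=O(\sqrt{n\log n})$ with high probability.
\end{theorem}

\begin{corollary}\label{cor:main}
  For each fixed $0<\gamma<1/2$, with high probability
  $H\sim G(n,n^{-\gamma})$ satisfies
  \[
    Q(\GC_H)=\Theta\bigl(\sqrt{n\log n}\bigr).
  \]
  Moreover, for every large $n$ there is a bipartite $n$-vertex graph $H$
  with $Q(\GC_H)=\Omega(\sqrt{n\log n})$.
\end{corollary}

In particular, there are monotone $2$-DNF formulas on $n$ variables that
cannot be evaluated with $O(\sqrt n)$ quantum queries. The improvement is
logarithmic: we do not determine the worst-case exponent of graph collision.
Table~\ref{tab:ours} shows what is settled and what is left.

\begin{table}[ht]
  \centering\small
  \begin{tabular}{@{}lccc@{}}
    \toprule
    Graph & Previous lower bound & Our lower bound & Upper bound\\
    \midrule
    $G(n,n^{-\gamma})$ & $\Omega(\sqrt n)$ & $\Omega(\sqrt{n\log n})$ & $O(\sqrt{n\log n})$~\cite{GI}\\[2pt]
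    $G(n,p)$, $n^{-\gamma}\le p\le1/2$ & $\Omega(\sqrt n)$ & $\Omega(\sqrt{n\log(1/p)})$ & $O(\sqrt{n\log n})$~\cite{GI}\\[2pt]
    Worst case & $\Omega(\sqrt n)$ & $\Omega(\sqrt{n\log n})$ & $O(n^{2/3})$~\cite{MSS}\\
    \bottomrule
  \end{tabular}
  \caption{Bounds on $Q(\GC_H)$, for fixed $0<\gamma<1/2$.}
  \label{tab:ours}
\end{table}

\subsection{The role of the edge density}

This subsection and the next are informal, and the proofs do not use them.

Suppose that $\lambda/p$ vertices are marked, so that a typical vertex has
$\lambda$ marked neighbors. About $\lambda n$ edges then have a marked
endpoint, and searching through them costs $\sqrt{\lambda n}$ queries. A random
graph has independent sets of this size only when $\lambda=O(\log n)$, which
accounts for the upper bound.

Most of those $\lambda n$ edges cannot be the only collision. For that, the
second endpoint must have no other marked neighbor, and this happens with
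probability about $e^{-\lambda}$. An algorithm that knew the marked set well
could therefore skip almost the whole search. The lower bound has to show that
such knowledge cannot be used cheaply. Our error terms lose a factor
$e^{O(\lambda)}$ and gain a factor $p^{1/3}$, so we can take $\lambda$ to be a
small multiple of $\log(1/p)$.

\subsection{Proof ideas}

\paragraph{The signed witness: a difference behind a mask.}
Our witness resembles the one in Wang's communication lower bound for
integer matrix singularity~\cite{Wang}. He hides a signed measure of bounded
variation behind independent random masks. Each frequency is then controlled in
one of two ways: the signed measure cancels it, or the random part damps it.
Cancellation and damping also appear in our bound for query algorithms.
None of his lemmas is needed.

Let $G$ be independent, and let $ab$ be an edge such that $G+a$ and $G+b$ are
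both independent. Write $\psi(X)$ for the state of the algorithm on input $X$.
We compare $\psi(G+a+b)$ with a masked version of
\begin{equation}\label{eq:idea}
  \psi(G)+\bigl[\psi(G+a)-\psi(G)\bigr]+\bigl[\psi(G+b)-\psi(G)\bigr].
\end{equation}
The coefficients sum to one, and every input in~\eqref{eq:idea} is negative.
So the two vectors agree at the start and must be nearly orthogonal at the end.
The difference in $a$ cancels every frequency that does not involve $a$, and a
mask damps frequencies that involve many vertices. Dropping the components
that contain a certificate, and damping the rest by their size, is also the
principle behind the adversaries of~\cite{BS,BR}.

\paragraph{The local mask: refill a neighborhood.}
A query at $b$ affects the comparison only through the first bracket
in~\eqref{eq:idea}. In that bracket we mark about $\lambda$ random neighbors of
$b$. This makes $b$ look like an arbitrary one of the $n$ vertices, and it
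hides $a$ among $\lambda$ similar marks. A query at $b$ then makes progress
only $O(1/\sqrt{\lambda n})$. The second bracket gets the corresponding mask
around $a$.

\paragraph{The global mask: pay only for differences.}
The marks of a local mask can themselves be queried. If we masked every term,
these queries would make progress $\sqrt{\lambda/n}$, which is too much. This
is why the first term of~\eqref{eq:idea} gets no local mask and each bracket
gets its own. We then add a much sparser mask over the whole graph. After it,
marking one more random vertex barely changes the averaged state. Both brackets
are thus small on average, and so is the effect of querying their masks. The
same estimate handles the mismatch between the masks of different terms.

\subsection{Open questions}

The main question is whether some graph requires $n^{1/2+\Omega(1)}$ queries.
By Theorem~\ref{thm:upper}, the random graphs considered here do not. We do not
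even know a family that needs $\omega(\sqrt{n\log n})$ queries. It would also be
of interest to attain our bound on an explicit family, and to determine the
complexity on $G(n,p)$ for $p\le n^{-1/2}$ and for $p=n^{-o(1)}$. Finally, our
argument is an adversary bound, so it leaves open whether graph collision has
approximate degree $\omega(\sqrt n)$.

\paragraph{Organization.}
Section~\ref{sec:prelim} proves two general lemmas, and Section~\ref{sec:upper}
gives the upper bound. Section~\ref{sec:lower} states the properties of the
witness, deduces Theorem~\ref{thm:lower} and Corollary~\ref{cor:main} from
them, and then constructs the witness.

\section{Preliminaries}\label{sec:prelim}

We write $N(v)$ for the neighborhood of $v$ in $H$, and $S+v$ for
$S\cup\{v\}$. Put
\[
  A(S)=\{v\in V\setminus S: N(v)\cap S=\varnothing\},\qquad
  L(S,u)=N(u)\cap A(S).
\]
Thus $A(S)$ consists of the vertices that can be added to $S$ without creating
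a new edge. It shrinks as $S$ grows.

\subsection{Signed witnesses and query algorithms}

An algorithm alternates fixed unitaries with the oracle
$O_X=I-2\sum_{e\in X}P_e$. Here $P_e$ projects onto the states whose index
register holds the vertex $e$ and whose control bit is one. These projections
are mutually orthogonal.

A \emph{witness} is a real matrix $W$ whose rows are indexed by sets $X$ that
span an edge and whose columns are indexed by independent sets $Y$. Put
$\|W\|_1=\sum_{X,Y}|W(X,Y)|$ and
\begin{equation}\label{eq:kappa}
  \kappa(W)=\sup\Bigl|\sum_{X,Y}W(X,Y)\sum_{e\in X\triangle Y}
  \langle P_e\xi_X,P_e\zeta_Y\rangle\Bigr|.
\end{equation}
The supremum is over all families of mutually orthogonal projections
$(P_e)_{e\in V}$ and all unit vectors $\xi_X,\zeta_Y$. The next lemma is a form
of the adversary method with negative weights~\cite{HLS}.

\begin{lemma}[Query pairing]\label{lem:pairing}
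  Suppose $\sum_{X,Y}W(X,Y)\ge1/2$ and $\|W\|_1\le5$. Any bounded-error
  algorithm that computes $\GC_H$ on the sets indexing $W$ makes
  $\Omega(1/\kappa(W))$ queries.
\end{lemma}
\begin{proof}
  A constant number of repetitions reduces the error to $10^{-4}$. Let the
  resulting algorithm make $T$ queries, with measurements deferred to the end.
  Let $\psi_t(X)$ be its state after $t$ queries, and set
  $\Phi_t=\sum_{X,Y}W(X,Y)\langle\psi_t(X),\psi_t(Y)\rangle$.
  The initial state does not depend on the input, so $\Phi_0\ge1/2$. Splitting
  the final states into accepting and rejecting parts gives
  $|\langle\psi_T(X),\psi_T(Y)\rangle|\le2\sqrt{10^{-4}}$, so $|\Phi_T|\le1/10$.
  Fixed unitaries preserve inner products, and
  $O_X^*O_Y=I-2\sum_{e\in X\triangle Y}P_e$. Hence
  $|\Phi_{t+1}-\Phi_t|\le2\kappa(W)$ and $T\ge1/(5\kappa(W))$.
\end{proof}

\subsection{Differences under a random mask}

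For a finite set $B$ and $s>0$, a random subset $F\subseteq B$ has
\emph{odds $s$} if it contains each element independently with probability
$s/(1+s)$. Thus
\begin{equation}\label{eq:odds}
  \Pr[F=F_0]=s^{|F_0|}(1+s)^{-|B|}\le s^{|F_0|}.
\end{equation}
For a function $\varphi$ from subsets of $B$ to a Hilbert space, put
$\partial_v\varphi=\E[\varphi(F+v)-\varphi(F\setminus\{v\})]$.

\begin{lemma}[Level-one bound]\label{lem:level-one}
  If $F\subseteq B$ has odds $s$, then
  \[
    \sum_{v\in B}\|\partial_v\varphi\|^2\le\frac{(1+s)^2}{s}\,\E\|\varphi(F)\|^2.
  \]
\end{lemma}
\begin{proof}
  Let $r=s/(1+s)$. The functions $\chi_v=(\one[v\in F]-r)/\sqrt{r(1-r)}$ are
  orthonormal, and $\E[\chi_v\varphi]=\sqrt{r(1-r)}\,\partial_v\varphi$. Apply
  Bessel's inequality to each coordinate of $\varphi$ and add the results.
\end{proof}

\section{Upper bound}\label{sec:upper}

We use the following characterization~\cite{Rei,LMRSS}. Suppose there are
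vectors $\xi_{X,e}$ and $\zeta_{Y,e}$ with
$\sum_{e\in X\triangle Y}\langle\xi_{X,e},\zeta_{Y,e}\rangle=1$ for every
positive input $X$ and negative input $Y$ of a Boolean function $f$. If
$\sum_e\|\xi_{X,e}\|^2\le s_1$ and $\sum_e\|\zeta_{Y,e}\|^2\le s_0$ for all
such inputs, then $Q(f)=O(\sqrt{s_0s_1})$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
  Let $(\mathbf i_v)_{v\in V}$ be an orthonormal basis. For each positive $X$,
  choose an edge $ab$ inside $X$. Set $\xi_{X,a}=\xi_{X,b}=\mathbf i_a$, and
  $\xi_{X,e}=0$ for other $e$. For independent $Y$, set
  $\zeta_{Y,e}=\mathbf i_e+\sum_{v\in N(e)\cap Y}\mathbf i_v$ if $e\notin Y$,
  and $\zeta_{Y,e}=0$ otherwise.

  If $a\notin Y$, then $e=a$ contributes one and $e=b$ contributes zero. If
  $a\in Y$, then $b\notin Y$, and only $e=b$ contributes, with value one. We
  may therefore take $s_1=2$ and $s_0=n+\alpha^*(H)$.

  With high probability all degrees are at most $2pn$. For
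  $k=\lceil4p^{-1}\ln n\rceil+1$, the expected number of independent $k$-sets is
  at most $(ne^{-p(k-1)/2})^k\le n^{-k}$. So with high probability
  $\alpha^*(H)\le2pnk=O(n\log n)$.
\end{proof}

\section{Lower bound}\label{sec:lower}

Fix $\gamma$, and put $\eta=\min\{1/10,(1-2\gamma)/2\}$. Except where stated,
we assume $n^{-\gamma}\le p\le p_0$ for a sufficiently small constant
$p_0=p_0(\gamma)$. In particular $n\ge p^{-2}$. The letter $C$ denotes an
absolute constant that may change between occurrences. The symbol $o(1)$
denotes a quantity that tends to zero with $p$, uniformly in $n\ge p^{-2}$.

\subsection{Typical graphs and their witness}

Set
\begin{equation}\label{eq:params}
  d=\lfloor\eta\,p^{-1}\ln(1/p)\rfloor,\qquad \lambda=pd,\qquad
  \theta=(1-p)^d.
\end{equation}
Then $\lambda=\eta\ln(1/p)+o(1)$ and $\theta\ge e^{-\lambda}/2\ge p^\eta/2$.
Since $3\eta<1/3$, for every fixed $j$ we have
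\begin{equation}\label{eq:slack}
  \lambda^j\,p^{1/3}\,\theta^{-3}=o(1).
\end{equation}

Call $H$ \emph{typical} if it has the following two properties.
\begin{itemize}
  \item[(T1)] Every degree is at most $2pn$, and any two distinct vertices have
    at most $2p^2n$ common neighbors.
  \item[(T2)] For every $S\subseteq V$ with $|S|\le2d$ and every $u\notin S$,
    \[
      |A(S)|=(1\pm\lambda^{-2})(1-p)^{|S|}n,\qquad
      |L(S,u)|=(1\pm\lambda^{-2})\,p(1-p)^{|S|}n.
    \]
\end{itemize}

\begin{proposition}[Hard graphs]\label{prop:hard}
  If $H$ is typical, then $Q(\GC_H)=\Omega(\sqrt{\lambda n})$, even for marked
  sets that have at most $2d$ vertices and span at most one edge.
\end{proposition}

\begin{lemma}[Collision witness]\label{lem:witness}
  Every typical graph has a witness $W$ with
  \[
    \sum_{X,Y}W(X,Y)\ge\frac12,\qquad \|W\|_1\le5,\qquad
    \kappa(W)\le\frac{C}{\sqrt{\lambda n}}.
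  \]
  Each set indexing $W$ has at most $2d$ vertices and spans at most one edge.
\end{lemma}

Proposition~\ref{prop:hard} follows at once from Lemmas~\ref{lem:pairing}
and~\ref{lem:witness}. We prove Lemma~\ref{lem:witness} in
Sections~\ref{sec:global}--\ref{sec:other}.

\subsection{Random graphs are typical}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  If $p>p_0$, then with high probability some vertex $a$ has degree at least
  $p_0n/2$. Distinguishing $\{a\}$ from the sets $\{a,b\}$ with $b\in N(a)$ is a
  search problem and takes $\Omega(\sqrt{p_0n})$ queries~\cite{BBBV}. This
  suffices, because $p_0$ depends only on $\gamma$.

  For $p\le p_0$, by Proposition~\ref{prop:hard} it is enough to show that $H$
  is typical with high probability. Property (T1) follows from Chernoff's bound
  and a union bound, since $p^2n\ge n^{1-2\gamma}$.

  For (T2), fix $S$ and $u$. The two counts have distributions
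  \[
    \mathrm{Bin}\bigl(n-|S|,(1-p)^{|S|}\bigr)\quad\text{and}\quad
    \mathrm{Bin}\bigl(n-|S|-1,\,p(1-p)^{|S|}\bigr).
  \]
  Both means are at least $p\theta^2n/2$, and
  $(2d+1)/n\le3\lambda p\le\lambda^{-2}/3$. By Chernoff's bound, either count
  deviates from its mean by a relative amount above $\lambda^{-2}/3$ with
  probability at most $2\exp(-p\theta^2n/(54\lambda^4))$. There are at most
  $n^{2d+2}$ pairs $(S,u)$. The union bound succeeds because
  \[
    \frac{p\theta^2n}{\lambda^4\,d\ln n}
    =\frac{p^2\theta^2n}{\lambda^5\ln n}
    \ge\frac{n^{1-2\gamma-\eta}}{4\ln^6n}\longrightarrow\infty.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
  The first claim combines Theorems~\ref{thm:lower} and~\ref{thm:upper}. For the
  second, take a hard graph on $\lfloor n/2\rfloor$ vertices and form its
  bipartite double cover, which joins $(a,0)$ to $(b,1)$ whenever $ab$ is an
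  edge. Add an isolated vertex if $n$ is odd. The set $X\times\{0,1\}$ spans an
  edge of the cover exactly when $X$ spans an edge, and a query to it costs one
  query to $X$.
\end{proof}

\subsection{The global mask}\label{sec:global}

From now on $H$ is a fixed typical graph. Put
\begin{equation}\label{eq:rates}
  \delta=p^{2/3},\qquad z=\frac{d}{\theta n},\qquad
  y=(1-\delta)z,\qquad q=\delta z.
\end{equation}
We will use $y+q=z$ and $zpn=\lambda/\theta$ repeatedly. From $n\ge p^{-2}$
and~\eqref{eq:slack} we also get
\begin{equation}\label{eq:small}
  \lambda z\le\lambda^2p/\theta=o(1),\qquad
  q^3n=\frac{\lambda^3}{p\theta^3n^2}=o(1).
\end{equation}

Let $\cI$ be the family of independent sets of size at most $2d$. A function
$f$ from $\cI$ to a Hilbert space is extended by zero to all other sets. Define
\[
  Z=\sum_{Y\in\cI}z^{|Y|},\qquad
  \|f\|_z^2=\sum_{Y\in\cI}z^{|Y|}\|f(Y)\|^2,
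\]
and
\[
  Uf(S)=\sum_{F\subseteq V\setminus S}q^{|F|}f(S\cup F),\qquad
  K(S)=(1+q)^{|A(S)|}.
\]
Since $\cI$ is closed under taking subsets, $Uf$ vanishes outside $\cI$. Only
sets $F\subseteq A(S)$ contribute to $Uf(S)$, so by~\eqref{eq:odds},
\begin{equation}\label{eq:U-average}
  Uf(S)=K(S)\,\E f(S\cup F),\qquad F\subseteq A(S)\text{ with odds }q.
\end{equation}
This random set $F$ is the \emph{global mask}. Note that $K(S')\le K(S)$
whenever $S'\supseteq S$.

\begin{lemma}[Global smoothing]\label{lem:smoothing}
  For every $f$, the function $g=Uf$ satisfies
  \begin{align}
    \sum_{S\in\cI}\frac{y^{|S|}}{K(S)}\|g(S)\|^2&\le\|f\|_z^2,
    \label{eq:contract}\\
    \sum_{S\in\cI}\frac{y^{|S|}}{K(S)}\sum_{x\in A(S)}\|g(S+x)-g(S)\|^2
    &\le\frac Cq\|f\|_z^2.\label{eq:dirichlet}
  \end{align}
\end{lemma}
\begin{proof}
  For a scalar function $h$ on $\cI$, the binomial theorem gives
  \begin{equation}\label{eq:binomial}
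    \sum_{S\in\cI}y^{|S|}Uh(S)=\sum_{Y\in\cI}(y+q)^{|Y|}h(Y)
    =\sum_{Y\in\cI}z^{|Y|}h(Y).
  \end{equation}
  Take $h=\|f\|^2$. Jensen's inequality in~\eqref{eq:U-average} gives
  $\|g(S)\|^2\le K(S)\,Uh(S)$, which proves~\eqref{eq:contract}.

  Next fix $S$, and put $\varphi(F)=f(S\cup F)$ and $r=q/(1+q)$. For
  $x\in A(S)$,
  \[
    g(S+x)=\sum_{F\subseteq A(S)\setminus\{x\}}q^{|F|}\varphi(F+x)
    =K(S)(1-r)\,\E[\varphi\mid x\in F].
  \]
  Also $\E[\varphi\mid x\in F]=\E\varphi+(1-r)\partial_x\varphi$. Therefore
  \[
    g(S+x)-g(S)=K(S)\bigl((1-r)^2\partial_x\varphi-r\,\E\varphi\bigr).
  \]
  By Lemma~\ref{lem:level-one} and~\eqref{eq:small},
  \[
    \sum_{x\in A(S)}\|g(S+x)-g(S)\|^2
    \le2K(S)^2\Bigl(\frac{(1+q)^2}{q}+q^2n\Bigr)\E\|\varphi\|^2
    \le\frac Cq\,K(S)\,Uh(S).
  \]
  Now~\eqref{eq:dirichlet} follows from~\eqref{eq:binomial}.
\end{proof}

We will need the same estimate when the added vertex is reached by a walk of
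two steps from a fixed vertex $v$. For $g=Uf$, put
\begin{equation}\label{eq:Sigma}
  \Sigma_v(f)=\sum_{u\in N(v)}\ \sum_{S\in\cI}\
  \sum_{\substack{x\in L(S\setminus N(u),\,u)\\ x\notin S+v}}
  \frac{y^{|S|+1}}{K(S)}\|g(S+x)-g(S)\|^2.
\end{equation}

\begin{lemma}[Two-step differences]\label{lem:two-step}
  For every $v$ and $f$, we have
  $\Sigma_v(f)\le C\delta^{-1}p^2n\,\|f\|_z^2$.
\end{lemma}
\begin{proof}
  First consider the terms with $x\in A(S)$. Given $S$ and $x\ne v$, the vertex
  $u$ is a common neighbor of $v$ and $x$, so it has at most $2p^2n$ values.
  By~\eqref{eq:dirichlet} and $y/q\le1/\delta$, these terms satisfy the bound.

  In every other term, $x$ has a neighbor in $S$ but none in
  $S\setminus N(u)$. So it has a neighbor $j\in S\cap N(u)$, and $g(S+x)=0$.
  Fix $S$. By (T1), the number of pairs $(j,u)$ with $j\in S$ and
  $u\in N(v)\cap N(j)$ is at most
  \[
    2pn+2d\cdot2p^2n\le6\lambda pn,
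  \]
  where the first summand covers $j=v$. For each pair, $x\in N(u)\cap N(j)$ has
  at most $2p^2n$ values. By~\eqref{eq:contract}, these terms sum to at most
  \[
    12\,y\lambda p^3n^2\,\|f\|_z^2\le12\,\lambda^2\theta^{-1}p^2n\,\|f\|_z^2.
  \]
  Finally, $\lambda^2\theta^{-1}\le\delta^{-1}$ by~\eqref{eq:slack}.
\end{proof}

\subsection{Constructing the witness}\label{sec:construct}

Put $w=d/\lambda^2=1/(p\lambda)$. Let $\cT$ be the set of triples
$\tau=(G,a,b)$ such that
\[
  G\in\cI,\qquad \bigl||G|-d\bigr|\le w,\qquad a,b\in A(G),\qquad ab\in E(H).
\]
The positive input of $\tau$ is $X_\tau=G+a+b$. It has at most $2d$ vertices,
and $ab$ is its only edge. Define the normalizing constant
\[
  M=\sum_{\tau\in\cT}y^{|G|}K(G).
\]

\begin{lemma}[Counting the triples]\label{lem:count}
  If $\bigl||G|-d\bigr|\le w$ and $u\in A(G)$, then
  \begin{equation}\label{eq:local-mass}
    y\,|L(G,u)|=\lambda\pm C,\qquad (1+y)^{-|L(G,u)|}\le C\theta.
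  \end{equation}
  Moreover,
  \begin{equation}\label{eq:M}
    M\ge\tfrac14\,p\theta^2n^2Z.
  \end{equation}
\end{lemma}
\begin{proof}
  Since $pw=1/\lambda$, we have $(1-p)^{|G|}=(1\pm C/\lambda)\theta$. By (T2),
  \[
    |A(G)|=(1\pm C/\lambda)\,\theta n,\qquad
    |L(G,u)|=(1\pm C/\lambda)\,p\theta n.
  \]
  As $zp\theta n=\lambda$ and $\delta\lambda=o(1)$, this gives the first part
  of~\eqref{eq:local-mass}. The second part follows from
  $\ln(1+y)\ge y-y^2$, from~\eqref{eq:small}, and from $e^{-\lambda}\le2\theta$.
  The same two counts show that each $G\in\cI$ with $\bigl||G|-d\bigr|\le w$
  lies in at least $p\theta^2n^2/2$ triples.

  Draw $Y\in\cI$ with probability $z^{|Y|}/Z$. Delete each of its elements
  independently with probability $\delta$, and call the result $G'$. Then
  \[
    Z\Pr[G'=G]=y^{|G|}\,U\one_\cI(G)\le y^{|G|}K(G).
  \]
  So~\eqref{eq:M} holds provided that $\bigl||G'|-d\bigr|\le w$ with
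  probability at least $1/2$. The expected number of deletions is at most
  $2\delta d=2\delta\lambda^2w=o(1)\cdot w$. By Markov's inequality, it
  therefore suffices to show $\bigl||Y|-d\bigr|\le w/2$ with probability
  $1-o(1)$.

  Let $Z_k$ be the contribution to $Z$ of the sets of size $k$. For $k<2d$,
  double counting and (T2) give
  \[
    \frac{Z_{k+1}}{Z_k}=(1\pm\lambda^{-2})\frac{z(1-p)^kn}{k+1}
    =(1\pm\lambda^{-2})\frac{d}{k+1}(1-p)^{k-d}.
  \]
  This ratio is at most $e^{-1/(8\lambda)}$ for $k\ge d+w/4$, and at least
  $e^{1/(8\lambda)}$ for $k\le d-w/4$. Summing two geometric series,
  \[
    \Pr\bigl[\,\bigl||Y|-d\bigr|>w/2\,\bigr]\le C\lambda\,e^{-w/(32\lambda)}=o(1).
    \qedhere
  \]
\end{proof}

For $\tau=(G,a,b)$, the two \emph{local masks} are the random sets
\[
  J_b\subseteq L(G,b)\setminus\{a\},\qquad
  J_a\subseteq L(G,a)\setminus\{b\},
\]
each with odds $y$. For a function $f$ on $\cI$ and $g=Uf$, define
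\begin{equation}\label{eq:Gamma}
  \Gamma f(\tau)=g(G)
  +\E\bigl[g(G\cup J_b+a)-g(G\cup J_b)\bigr]
  +\E\bigl[g(G\cup J_a+b)-g(G\cup J_a)\bigr].
\end{equation}
This is the masked form of~\eqref{eq:idea}. It is unchanged when $a$ and $b$
are exchanged. By linearity, $\Gamma f(\tau)=\sum_{Y\in\cI}c(\tau,Y)f(Y)$ for
real coefficients $c(\tau,Y)$, which vanish unless $Y\supseteq G$. The witness
is
\begin{equation}\label{eq:W}
  W(X,Y)=\frac1M\sum_{\tau\in\cT:\,X_\tau=X}y^{|G|}\,c(\tau,Y)\qquad(Y\in\cI).
\end{equation}

\begin{lemma}[Mass and variation]\label{lem:mass}
  We have $\|W\|_1\le5$ and $\sum_{X,Y}W(X,Y)\ge1-o(1)$.
\end{lemma}
\begin{proof}
  Fix $\tau$ and put $g=U\one_\cI$. For $S\supseteq G$ we have
  $0\le g(S)\le K(S)\le K(G)$. So each of the five terms in~\eqref{eq:Gamma} has
  coefficients of one sign and total weight at most $K(G)$. This proves
  $\|W\|_1\le5$. For the mass, it suffices to show that each of the three
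  positive terms of $\Gamma\one_\cI(\tau)$ is at least $(1-o(1))K(G)$.

  Let $S\supseteq G$ be independent, with $|S\setminus G|\le\lambda^2$. Then
  $|S|\le3d/2$. The global mask at $S$ spans an edge with probability at most
  $q^2pn^2=\lambda^2p^{1/3}\theta^{-2}$. It has more than $d/2$ vertices with
  probability at most $2qn/d=2\delta/\theta$. Both quantities are $o(1)$, so
  $g(S)\ge(1-o(1))K(S)$. Adding a vertex removes at most $2pn+1\le3pn$ elements
  from $A(\cdot)$, and hence
  \[
    K(S)/K(G)\ge1-3qpn\lambda^2=1-3\delta\lambda^3/\theta=1-o(1).
  \]
  Thus $g(S)\ge(1-o(1))K(G)$. In particular this applies to $S=G$.

  It remains to check that $S=G\cup J_b+a$ meets the two conditions on $S$ with
  probability $1-o(1)$; the third positive term is symmetric.
  By~\eqref{eq:local-mass}, $\E|J_b|\le2\lambda$, so $|J_b|+1\le\lambda^2$ with
  probability $1-o(1)$. No edge joins $G$ to $J_b+a$, because
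  $J_b+a\subseteq A(G)$. By (T1), $N(b)$ spans at most $2p^3n^2$ edges, and at
  most $2p^2n$ of them meet $a$. So $J_b+a$ spans an edge with probability at
  most
  \[
    2y^2p^3n^2+2yp^2n\le4p\lambda^2\theta^{-2}=o(1).\qedhere
  \]
\end{proof}

To bound $\kappa(W)$, fix projections $P_e$ and unit vectors $\xi_X,\zeta_Y$ as
in~\eqref{eq:kappa}. For $Y\in\cI$, put
\[
  f_e^0(Y)=\one[e\notin Y]\,P_e\zeta_Y,\qquad
  f_e^1(Y)=\one[e\in Y]\,P_e\zeta_Y.
\]
Since the projections are mutually orthogonal,
\begin{equation}\label{eq:budget}
  \sum_{e\in V}\bigl(\|f_e^0\|_z^2+\|f_e^1\|_z^2\bigr)\le Z.
\end{equation}
If $Y\supseteq G$, then $X_\tau\triangle Y$ consists of $\{a,b\}\setminus Y$
and $Y\setminus X_\tau$. The sum in~\eqref{eq:kappa} therefore equals
\[
  \frac1M\sum_{\tau\in\cT}y^{|G|}\Bigl(
    \sum_{e\in\{a,b\}}\langle P_e\xi_{X_\tau},\Gamma f_e^0(\tau)\rangle
  +\sum_{e\notin X_\tau}\langle P_e\xi_{X_\tau},\Gamma f_e^1(\tau)\rangle\Bigr).
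\]
Apply Cauchy--Schwarz over $e$, using $\sum_e\|P_e\xi_{X_\tau}\|^2\le1$. Then
apply it over $\tau$ with weights $y^{|G|}K(G)$. By the symmetry between $a$
and $b$, the sum has absolute value at most
\begin{equation}\label{eq:CS}
  \sqrt{(2\cE_0+\cE_1)/M},
\end{equation}
where
\[
  \cE_0=\sum_{\tau\in\cT}\frac{y^{|G|}}{K(G)}\|\Gamma f_b^0(\tau)\|^2,\qquad
  \cE_1=\sum_{\tau\in\cT}\frac{y^{|G|}}{K(G)}
  \sum_{e\notin X_\tau}\|\Gamma f_e^1(\tau)\|^2.
\]

The next two subsections bound these quantities. Both rely on the following
observation.
\begin{quote}
  $(*)$\quad If $u\in A(G)$, $J\subseteq N(u)$ and $S=G\cup J$, then $S$ and
  $u$ determine $G=S\setminus N(u)$ and $J=S\cap N(u)$. Moreover
  $|S|=|G|+|J|$ and $K(G)\ge K(S)$.
\end{quote}

\subsection{Queries to the planted edge}\label{sec:planted}

\begin{lemma}\label{lem:E0}
  $\displaystyle\cE_0\le C\Bigl(\frac{p\theta^2n}{\lambda}
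  +\frac{\lambda p^2n}{\delta}\Bigr)Z$.
\end{lemma}
\begin{proof}
  Fix $b$ and put $g=Uf_b^0$. This function vanishes on every set containing
  $b$. Hence $\Gamma f_b^0(\tau)=R_1(\tau)-R_2(\tau)$, where
  \[
    R_1=\E\bigl[g(G\cup J_b+a)-g(G\cup J_b)\bigr],\qquad
    R_2=\E\,g(G\cup J_a)-g(G).
  \]
  We bound the two parts separately and use
  $\|R_1-R_2\|^2\le2\|R_1\|^2+2\|R_2\|^2$.

  \emph{The main term.} Fix $G$ as well, and let $J\subseteq L(G,b)$ have odds
  $y$. For $\varphi(J)=g(G\cup J)$ we have $R_1=\partial_a\varphi$.
  Lemma~\ref{lem:level-one}, together with~\eqref{eq:odds}
  and~\eqref{eq:local-mass}, gives
  \[
    \sum_{a\in L(G,b)}\|R_1\|^2\le\frac Cy\,\E\|\varphi(J)\|^2
    \le\frac{C\theta}{y}\sum_{J\subseteq L(G,b)}y^{|J|}\|g(G\cup J)\|^2.
  \]
  Multiply by $y^{|G|}/K(G)$ and sum over $G$. By $(*)$ with $u=b$, each set
  $S=G\cup J$ occurs at most once. So~\eqref{eq:contract} yields
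  \[
    \sum_{G,a}\frac{y^{|G|}}{K(G)}\|R_1\|^2
    \le\frac{C\theta}{y}\|f_b^0\|_z^2
    \le\frac{Cp\theta^2n}{\lambda}\|f_b^0\|_z^2.
  \]

  \emph{The mismatch term.} Order the vertices of $L(G,a)\setminus\{b\}$, and
  let $J^{<x}$ be the part of $J_a$ that precedes $x$. With $\rho=y/(1+y)$,
  adding the vertices one at a time gives
  \[
    R_2=\sum_{x\in L(G,a)\setminus\{b\}}\rho\,
    \E\bigl[g(G\cup J^{<x}+x)-g(G\cup J^{<x})\bigr].
  \]
  The coefficients $\rho$ sum to at most $2\lambda$, by~\eqref{eq:local-mass}.
  Cauchy--Schwarz, Jensen's inequality and~\eqref{eq:odds} give
  \[
    \|R_2\|^2\le2\lambda\sum_{x\in L(G,a)\setminus\{b\}}\
    \sum_{J\subseteq L(G,a)\setminus\{x\}}
    y^{|J|+1}\|g(G\cup J+x)-g(G\cup J)\|^2.
  \]
  Multiply by $y^{|G|}/K(G)$ and sum over $G$ and $a\in N(b)$. Put $S=G\cup J$
  and use $(*)$ with $u=a$. Terms with $S\notin\cI$ vanish. The others are
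  bounded by distinct terms of~\eqref{eq:Sigma} with $v=b$. By
  Lemma~\ref{lem:two-step},
  \[
    \sum_{G,a}\frac{y^{|G|}}{K(G)}\|R_2\|^2\le2\lambda\,\Sigma_b(f_b^0)
    \le\frac{C\lambda p^2n}{\delta}\|f_b^0\|_z^2.
  \]
  Sum both estimates over $b$ and apply~\eqref{eq:budget}.
\end{proof}

\subsection{Queries to the masks}\label{sec:other}

\begin{lemma}\label{lem:E1}
  $\displaystyle\cE_1\le C\Bigl(\frac{\delta^2\lambda n}{\theta}
  +\frac{p^2n}{\delta}\Bigr)Z$.
\end{lemma}
\begin{proof}
  Fix $e$ and put $g=Uf_e^1$. Since $f_e^1$ is supported on sets containing $e$,
  we have $g(S)=q\,g(S+e)$ whenever $e\notin S$. Let $e\notin X_\tau$, and split
  each expectation in~\eqref{eq:Gamma} according to whether its local mask
  contains $e$. This writes $\Gamma f_e^1(\tau)$ as a signed sum of seven
  vectors. Five of them have the form
  \begin{equation}\label{eq:global-vectors}
    q\,\E\bigl[\one[e\notin S]\,g(S+e)\bigr],\qquad
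    S\in\{G,\ G\cup J_b,\ G\cup J_b+a,\ G\cup J_a,\ G\cup J_a+b\}.
  \end{equation}
  The other two are
  \begin{equation}\label{eq:local-vector}
    \E\bigl[\one[e\in J_b]\,\bigl(g(G\cup J_b+a)-g(G\cup J_b)\bigr)\bigr]
  \end{equation}
  and its image under exchanging $a$ and $b$. At the cost of a factor of seven,
  we may bound their squared norms separately. By symmetry, it is enough to
  treat the first three choices in~\eqref{eq:global-vectors} and the
  vector~\eqref{eq:local-vector}.

  \emph{The global mask.} By Jensen's inequality, the squared norm
  of~\eqref{eq:global-vectors} is at most
  $q^2\,\E[\one[e\notin S]\,\|g(S+e)\|^2]$. Group the terms by $S'=S+e$, which
  we may assume lies in $\cI$. By $(*)$, the set $S'$ and the ordered edge
  $(a,b)$ determine $G$, and also $J_b$ when it is used. Moreover
  $K(G)\ge K(S')$. We now bound the total weight $y^{|G|}\Pr[J_b]$ that produces
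  a given $S'$, omitting the factor $\Pr[J_b]$ when $S=G$.
  \begin{itemize}
    \item For $S=G$ or $S=G\cup J_b$, there are at most $2pn^2$ ordered edges.
      Each has weight at most $y^{|S'|-1}$.
    \item For $S=G\cup J_b+a$, the vertex $a$ lies in $S'$, so there are at most
      $2d\cdot2pn$ ordered edges. Each has weight at most $y^{|S'|-2}$, and
      $d/y\le2n$.
  \end{itemize}
  In every case the total is at most $8pn^2y^{|S'|-1}$. By~\eqref{eq:contract},
  the contribution to $\cE_1$ for this $e$ is at most
  \[
    \frac{Cq^2pn^2}{y}\|f_e^1\|_z^2\le C\delta^2zpn^2\|f_e^1\|_z^2
    =\frac{C\delta^2\lambda n}{\theta}\|f_e^1\|_z^2.
  \]

  \emph{The local mask.} The vector~\eqref{eq:local-vector} is zero unless
  $b\in N(e)$. Since $\Pr[e\in J_b]\le y$, Cauchy--Schwarz and~\eqref{eq:odds}
  bound its squared norm by
  \[
    \sum_{J\subseteq L(G,b)\setminus\{a\}}
    y^{|J|+1}\|g(G\cup J+a)-g(G\cup J)\|^2.
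  \]
  Multiply by $y^{|G|}/K(G)$ and sum over the triples with $b\in N(e)$ and
  $e\notin X_\tau$. Put $S=G\cup J$ and use $(*)$ with $u=b$. We have
  $a\in L(G,b)$ and $a\notin S+e$. So the nonzero terms are bounded by distinct
  terms of~\eqref{eq:Sigma} with $v=e$ and $x=a$. By Lemma~\ref{lem:two-step},
  their sum is at most
  \[
    \Sigma_e(f_e^1)\le C\delta^{-1}p^2n\,\|f_e^1\|_z^2.
  \]
  Sum both estimates over $e$ and apply~\eqref{eq:budget}.
\end{proof}

\begin{proof}[Completion of Lemma~\ref{lem:witness}]
  Lemma~\ref{lem:mass} gives the mass and variation of the
  witness~\eqref{eq:W}. Its index sets have at most $2d$ vertices and span at
  most one edge, by construction. Divide the bounds of Lemmas~\ref{lem:E0}
  and~\ref{lem:E1} by~\eqref{eq:M}, and use $p/\delta=\delta^2/p=p^{1/3}$:
  \[
    \frac{2\cE_0+\cE_1}{M}
    \le\frac Cn\Bigl(\frac1\lambda+\frac{\lambda p}{\delta\theta^2}
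    +\frac{\delta^2\lambda}{p\theta^3}\Bigr)
    \le\frac{C}{\lambda n}\bigl(1+\lambda^2p^{1/3}\theta^{-3}\bigr).
  \]
  By~\eqref{eq:slack}, the last factor is $1+o(1)$. The projections and unit
  vectors were arbitrary, so~\eqref{eq:CS} gives
  $\kappa(W)\le C/\sqrt{\lambda n}$.
\end{proof}

\section*{AI disclosure}
The arguments and text of this paper were produced by an AI system. They have
not been refereed or checked in a proof assistant.

\end{document}
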